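\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{Independent Set Is Fixed-Parameter Tractable\\ in Graphs Excluding a Blow-Up of $P_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_\ell(t)$ be the $\ell$-vertex path with every vertex replaced by a $t$-clique. Bonnet, Bousquet, Thomass\'e and Watrigant (ISAAC'19) conjectured that $k$-Independent Set is fixed-parameter tractable in graphs with no induced $P_\ell(t)$. They posed $\ell=4$ as a separate conjecture and singled out $\ell=5$ as a further obstacle.

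We settle both cases by giving a deterministic $f(k)\cdot n^{O(t)}$-time algorithm for $P_5(t)$-free graphs. The algorithm also handles paths of any length, provided that blow-ups of certain spiders are excluded as well. As a consequence, we obtain an FPT versus W[1]-hard dichotomy for the $t$-fold blow-ups of all five-vertex patterns, for every $t\ge3$.

The main step is to show that an optimal solution can be recovered from a constant number of vertices, by a procedure that produces only polylogarithmically many candidates.
\end{abstract}

\tableofcontents

\section{Introduction}

In the $k$-Independent Set problem, we are given an $n$-vertex graph $G$ and must decide whether it has $k$ pairwise nonadjacent vertices. Exhaustive search takes $n^{O(k)}$ time. The problem is W[1]-hard, so it is not expected to be \emph{fixed-parameter tractable} (FPT), that is, solvable in time $f(k)\cdot n^{O(1)}$ for a computable $f$. This can change when $G$ is \emph{$H$-free}, which in this paper always means that $G$ has no \emph{induced} copy of $H$. For example, Ramsey's theorem gives an FPT algorithm whenever $H$ is a clique.

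\paragraph*{Main Question:} \emph{Which forbidden patterns $H$ make $k$-Independent Set fixed-parameter tractable?}

\medskip
The systematic study of this question began with Dabrowski et al.~\cite{DLMR}. The hardness results of Bonnet et al.~\cite{BBCTW} leave few connected candidates: roughly, paths and subdivided claws whose vertices are expanded into cliques.

A \emph{blow-up} of $H$ replaces every vertex with a nonempty clique, and every edge with all possible edges between the two cliques. We write $H(t)$ when all the cliques have size $t$, and $P(a_1,\dots,a_\ell)$ for the blow-up of the path $P_\ell$ with clique sizes $a_1,\dots,a_\ell$. For the claw, doubling two leaves already gives a W[1]-hard case~\cite{BBCTW}. For paths, Bonnet, Bousquet, Thomass\'e and Watrigant predicted the opposite.

\begin{conjecture}[\cite{BBTW}]\label{conj:path}
For all fixed $\ell$ and $t$, $k$-Independent Set is FPT in $P_\ell(t)$-free graphs.
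\end{conjecture}

The case $\ell=3$ was proved in~\cite{BBCTW}. The paper~\cite{BBTW} handles $P(1,t,t,t)$ and states the case $\ell=4$ as a conjecture of its own. To our knowledge, these are the strongest published results for arbitrary $t$.

\subsection{What about five cliques?}

Even without blow-ups, there is a substantial gap between $P_4$ and $P_5$. The $P_4$-free graphs are built by disjoint unions and joins, which gives an immediate recursive algorithm. The polynomial-time algorithm for $P_5$-free graphs~\cite{LVV} came decades later and relies on potential maximal cliques. The authors of~\cite{BBTW} point out that no easy FPT algorithm is known for $P_5$-free graphs, and suggest that $P_5(t)$ may require combining that framework with their own.

Blow-ups cause a second difficulty. For $t\ge2$, every triangle-free graph is $P_5(t)$-free. So the input may contain arbitrarily long induced paths, and the problem is NP-hard~\cite{Pol}.

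\paragraph*{Main Result:} Conjecture~\ref{conj:path} holds for all $\ell\le5$.

\begin{theorem}\label{thm:p5}
For every fixed $t$, $k$-Independent Set in $P_5(t)$-free graphs can be solved deterministically in time $f(k)\cdot n^{O(t)}$, where $f$ is computable.
\end{theorem}

Tractability persists if we add any number of disjoint cliques to the pattern. Together with a simple hardness argument, this yields the following counterpart of the five-vertex dichotomy of~\cite{BBTW}. A \emph{linear forest} is a disjoint union of paths.

\begin{corollary}\label{cor:dichotomy}
Let $t\ge3$, and let $H$ be a graph with no induced $P_6$ or $2P_3$; for instance, any graph on at most five vertices. Then $k$-Independent Set in $H(t)$-free graphs is:
\begin{itemize}
\item FPT, if $H$ is a blow-up of a linear forest; and
\item W[1]-hard, otherwise.
\end{itemize}
\end{corollary}

\subsection{Longer paths}

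We do not prove Conjecture~\ref{conj:path} for $\ell\ge6$. However, our argument works for paths of every length once one more kind of pattern is excluded.

\begin{definition}
An \emph{$m$-spider} is a graph on vertices $v,y_1,\dots,y_m,u_1,\dots,u_m$ whose edges are $vy_i$ and $y_iu_i$ for all $i$, together with an arbitrary set of edges among $u_1,\dots,u_m$.
\end{definition}

\begin{theorem}\label{thm:main}
Fix $m\ge3$ and $t\ge1$. Let $G$ be a vertex-weighted graph that is $P_m(t)$-free, and $H(t)$-free for every $m$-spider $H$. Given $G$ and an integer $k\ge\alpha(G)$, a maximum-weight independent set of $G$ can be found deterministically in time $f(k)\cdot n^{O_m(t)}$, where $f$ is computable.
\end{theorem}

Every $3$-spider contains an induced $P_5$, and this is how Theorem~\ref{thm:p5} follows. Every $m$-spider also contains an induced star $K_{1,m}$. Hence, for all $\ell$, Conjecture~\ref{conj:path} holds for graphs that additionally exclude a fixed blow-up of a star.

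\subsection{Technical overview}

We perturb the weights so that the optimal solution $X$ is unique. We then design a procedure that receives a few vertices and returns polylogarithmically many candidates. The \emph{rank} of a subset of $X$ is, roughly, the number of vertices from which repeated calls recover that subset. Subsets of constant rank can be listed in FPT time. The algorithm feeds these lists back into the procedure, which may lower the ranks, and repeats. We prove that eventually $X$ itself has constant rank.

Suppose that $C\subseteq X$ is in the list but is not recovered. Then many listed sets look like $C$ and are at least as heavy. By uniqueness, each of them conflicts with $X\setminus C$. Ramsey's theorem turns these conflicts into a $t$-clique that leads from $C$ to a new vertex of $X$. We chain such cliques into a long path.

To keep the path induced, we must avoid the neighbors of its earlier cliques. This is affordable when their neighborhoods in $X$ have low rank. We therefore work inside a minimal neighborhood $A\subseteq X$ of high rank. The remaining obstacle is interference between $A$ and $X\setminus A$. Whenever it occurs, we give up a few vertices of $A$. The number of such events is not bounded by a constant, but the total \emph{rank} of the lost vertices is: otherwise, scanning the events backwards produces a blow-up of a spider.

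\section{Related Work}

Maximum-weight independent sets can be found in polynomial time in $P_5$-free and $P_6$-free graphs~\cite{LVV,GKPP}, and in quasi-polynomial time in $P_\ell$-free graphs for every $\ell$~\cite{GL,PPR}. Recent polynomial-time algorithms handle independent sets in graphs with no long claw and no large induced biclique~\cite{CR}, and list $3$-coloring in $P_\ell$-free graphs~\cite{HZ}. These results do not cover blow-ups of paths.

On the parameterized side, FPT algorithms are known for bull-free graphs~\cite{TTV} and for graphs excluding a disjoint union of cliques~\cite{BBCTW}. Dreier, M\"ahlmann and Siebertz~\cite{DMS} give one for classes of bounded half-graph index and bounded co-matching index. Both indices are unbounded in our setting, since every complement of a bipartite graph is $P_5(t)$-free.

Several ideas in our proof have earlier forms. Describing a solution through the last step at which there was a choice comes from the bounds on the number of maximal independent sets in graphs with no large induced matching~\cite{Far,BY,Ale}. This argument was combined with Ramsey's theorem in~\cite{BBCTW}. Our path construction is a variant of Gy\'arf\'as' argument~\cite{Gya}. Marx's algorithm for constraint satisfaction~\cite{Marx} also maintains short lists of partial solutions for a growing family of subsets. Abboud, Safier and Wallheimer~\cite{ASW} make a witness unique while preserving induced $H$-freeness, and then use uniqueness to constrain adjacencies. We do the same, although here a weight perturbation suffices.

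\section{Preliminaries}

We write $N(v)$ for the neighborhood of a vertex, $N[Z]$ for the closed neighborhood of a set, and $\alpha(G)$ for the independence number. Two vertex sets are \emph{complete} (respectively, \emph{anticomplete}) if they are disjoint and all (respectively, none) of the edges between them are present. In either case the pair is \emph{pure}.

Weights are positive integers, and running times omit a factor polynomial in their bit length. The letter $f$ denotes a computable function that may depend on $m,t$ and may change between occurrences. We assume $n\ge4$ and use the standard bound $(\log n)^{g(k)}\le f(k)\cdot n$ for computable $g$.

Until the end of Section~\ref{sec:rank}, fix $G,k,m,t$ as in Theorem~\ref{thm:main}. Replace the weight $w_i$ of the $i$-th vertex by $2^nw_i+2^{i-1}$. There is now a unique maximum-weight independent set $X$. It is optimal for the original weights, and $|X|\le k$. We use the constants
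\[
\rho=(2m+1)t,\qquad L=2^m\rho,\qquad \lambda=4m^2L,\qquad \Lambda=m^2\lambda,
\]
which do not depend on $k$, and the parameters
\[
R=k+2^k\binom{k+t}{t},\qquad r=(k+1)(k+m),\qquad s=k+(r+3m^2)t.
\]

\begin{definition}
A \emph{block} is a $t$-clique $Y$, disjoint from $X$, whose vertices all have the same neighborhood in $X$. This neighborhood is the \emph{trace} $\tr(Y)$.

Let $S\subseteq V(G)$ and $x\in X\setminus S$. A vertex $y\notin S$ is a \emph{copy of $x$ over $S$} if $N(y)\cap S=N(x)\cap S$. A block \emph{copies $x$ over $S$} if all its vertices are such copies.
\end{definition}

Blocks appear only in the analysis, since the algorithm does not know $X$.

\begin{fact}\label{fact:ramsey}
Every set of at least $R$ vertices contains a block.
\end{fact}
\begin{proof}
At least $\binom{k+t}{t}$ of the vertices lie outside $X$ and have the same neighborhood in $X$. Since $\alpha(G)\le k$, Ramsey's theorem gives a $t$-clique among them.
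\end{proof}

The next fact is immediate from the definitions and the independence of $X$. We use it for every adjacency check in Section~\ref{sec:rank}.

\begin{fact}\label{fact:copy}
Suppose that a block $Y$ copies $x$ over $S$. Then $\tr(Y)\cap S=\emptyset$. Moreover, a block $Y'\subseteq S$ is complete to $Y$ if $x\in\tr(Y')$, and anticomplete to $Y$ otherwise.
\end{fact}

We also use the following standard consequence of Hoeffding's inequality and the method of conditional expectations (see, e.g.,~\cite{Cha}).

\begin{fact}\label{fact:sample}
Given a nonempty finite set $\Omega$, a family of $N\ge1$ subsets of $\Omega$, and $\eps\in(0,1)$, one can deterministically compute, in time polynomial in $|\Omega|$, $N$ and $1/\eps$, a nonempty sequence of $O(\eps^{-2}\log 2N)$ elements of $\Omega$ with the following property. For each set $E$ in the family, the fraction of terms lying in $E$ is within $\eps$ of $|E|/|\Omega|$.
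\end{fact}

We call such a sequence an \emph{$\eps$-sample} for the family.

\section{From Lists to Few Candidates}\label{sec:candidates}

This section constructs the procedure on which the algorithm is based.

\begin{lemma}\label{lem:candidates}
Given a family $\cL$ of independent sets and a set $S$ of at most $s$ vertices, one can compute in time $f(k)(n+|\cL|)^{O(1)}$ a set $\Psi(\cL,S)$ of at most $f(k)\log^2n$ vertices with the following properties.
\begin{enumerate}
\item If $x\in X$ lies outside $S\cup\Psi(\cL,S)$, then some block copies $x$ over $S$.
\item For every nonempty $C\subseteq X\setminus S$ with $C\in\cL$, and every $B\subseteq X\setminus C$, the set $\Psi(\cL,S)$ contains at least one of:
\begin{enumerate}
\item[(a)] a vertex of $X\setminus S$;
\item[(b)] a block that copies a vertex of $B$ over $S$ and whose trace meets $C$;
\item[(c)] a block that copies a vertex of $C$ over $S$ and whose trace is disjoint from $B$ and not contained in $C$.
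\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Partition $V(G)\setminus S$ by neighborhoods in $S$, and output every class with fewer than $R$ vertices. By Fact~\ref{fact:ramsey}, this ensures the first property.

For the second, write $C=\{c_1,\dots,c_d\}$. We try all possibilities for the number $d$, the sets $N(c_i)\cap S$, and the family $\{N(b)\cap S:b\in B\setminus S\}$. There are at most $f(k)$ possibilities. We run the procedure below for each one and take the union of the outputs. For the correct guess, the procedure starts from two sets:
\begin{itemize}
\item the set $W$ of all copies over $S$ of vertices of $B\setminus S$;
\item the set $\cD$ of all tuples $(y_1,\dots,y_d)$ of distinct vertices such that $\{y_1,\dots,y_d\}\in\cL$ and each $y_i$ is a copy of $c_i$ over $S$.
\end{itemize}
Note that $B\setminus S\subseteq W$ and $\mathbf c=(c_1,\dots,c_d)\in\cD$.

\paragraph*{The procedure.}
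Set $\theta=1/(8k)$ and $\eps=1/(64k^3R)$. A vertex \emph{hits} a tuple if it is adjacent to one of its entries. While $\cD\ne\emptyset$, let $W'$ consist of the vertices of $W$ that hit at least $\theta|\cD|$ tuples of the current $\cD$, and apply the first applicable rule.
\begin{description}
\item[Rule 1.] If some vertex occurs in at least $\eps|\cD|$ tuples, output it and delete those tuples.

\item[Rule 2.] If $|W'|\ge1/\eps$, output an $\eps$-sample of $W'$ for the following sets: all singletons and, for each tuple, the set of vertices of $W'$ hitting it. Delete every tuple that is hit by at least $\theta|W'|/2$ vertices of $W'$.

\item[Rule 3.] Otherwise, let $\cD^+$ consist of the $\lfloor|\cD|/2\rfloor$ tuples of largest total weight. Compute an $\eps$-sample of $\cD$ for the following sets: $\cD^+$ and, for each vertex, the set of tuples it hits and the set of tuples containing it. Output $W'$ and all entries of the sampled tuples. Delete the tuples outside $\cD^+$.
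\end{description}

\paragraph*{Complexity analysis.}
In Rule 2, a tuple is hit on average by at least $\theta|W'|$ vertices of $W'$, so at least a $\theta/2$ fraction of the tuples is deleted. Thus every rule deletes at least an $\eps$ fraction. Initially $|\cD|\le\min(n^k,k!\,|\cL|)$, so there are $O(\eps^{-1}k\log n)$ rounds. Each round outputs at most $f(k)\log n$ vertices. The size and time bounds follow.

\paragraph*{Correctness.}
Consider the round in which $\mathbf c$ is deleted. If it uses Rule 1, then a vertex of $C$ is output and (a) holds.

Suppose it uses Rule 2. At least a $\theta/2-\eps\ge\theta/4$ fraction of the sample hits $\mathbf c$. Each vertex accounts for at most a $1/|W'|+\eps\le2\eps$ fraction. So we output at least $\theta/(8\eps)=k^2R$ distinct vertices of $W$ that hit $\mathbf c$. At least $R$ of them are copies of the same vertex of $B$ and are adjacent to the same $c_i$. Fact~\ref{fact:ramsey} gives (b).

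Suppose it uses Rule 3. If $W'$ meets $B$, then (a) holds. Otherwise, each vertex of $B\setminus S$ hits fewer than $\theta|\cD|$ tuples, and the vertices of $B\cap S$ hit none. Since Rule 1 does not apply, each vertex occurs in fewer than $\eps|\cD|$ tuples. In particular, $|\cD|>1/\eps$.

Call a sampled tuple \emph{good} if it lies in $\cD^+$, is hit by no vertex of $B$, and contains no vertex of $X$. The fraction of good tuples is at least
\[
\left(\tfrac12-2\eps\right)-k(\theta+\eps)-2k\eps\ \ge\ \tfrac14 .
\]
Replacing $C$ in $X$ by a good tuple gives a different set of at least the same weight. By uniqueness, that set is not independent. So some entry $y_i$ of the tuple has a neighbor $x\in X\setminus C$. A single pair $(i,x)$ works for at least a $1/(4k^2)$ fraction of the sample. Each vertex occurs in at most a $2\eps$ fraction, so these tuples have at least $1/(8k^2\eps)\ge R$ distinct $i$-th entries. These entries are copies of $c_i$, are adjacent to $x$, and have no neighbor in $B$. Fact~\ref{fact:ramsey} gives (c).
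\end{proof}

\section{The Algorithm}\label{sec:algorithm}

We now give the algorithm for Theorem~\ref{thm:main} and reduce its correctness to one structural statement.

Start with $\cL_0=\emptyset$. For $j=1,\dots,2^k+1$, define an operator on vertex sets by
\[
\Phi_j(Q)=Q\ \cup\bigcup_{i<j}\ \bigcup_{S\subseteq Q,\ |S|\le s}\Psi(\cL_i,S).
\]
Compute the family $\cL_j$ of all independent sets that are contained in $\Phi_j^{k(r+1)}(Z)$ for some $Z\subseteq V(G)$ with $|Z|\le\Lambda$. Here the exponent denotes iteration. At the end, return the heaviest set in any of the lists.

\paragraph*{Complexity analysis.}
By Lemma~\ref{lem:candidates}, $|\Phi_j(Q)|\le f(k)(|Q|+1)^s\log^2n$. Hence $\Phi_j^{k(r+1)}(Z)$ has at most $(\log n)^{f(k)}$ vertices, and at most $f(k)\cdot n$ subsets of size at most $k$. It follows that $|\cL_j|\le f(k)\cdot n^{\Lambda+1}$ for every $j$. The exponent does not grow with $j$, because the size bound in Lemma~\ref{lem:candidates} does not depend on $|\cL|$. The total time is $f(k)\cdot n^{O(\Lambda)}=f(k)\cdot n^{O_m(t)}$.

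\paragraph*{Closure and rank.}
For $Z\subseteq V(G)$, put $X_0=\emptyset$ and $X_{i+1}=X\cap\Phi_j^{r+1}(Z\cup X_i)$. This sequence increases, and it is constant from $i=k$ onwards. Its limit is the \emph{closure} $\cl_j(Z)$. Equivalently, $\cl_j(Z)$ is the smallest set $X'\subseteq X$ satisfying $X\cap\Phi_j^{r+1}(Z\cup X')\subseteq X'$. The closure is monotone in $Z$ and in $j$, and it satisfies
\[
Z\cap X\subseteq\cl_j(Z)\subseteq\Phi_j^{k(r+1)}(Z),\qquad \cl_j(Z\cup\cl_j(Z))=\cl_j(Z).
\]
The \emph{rank} of $F\subseteq X$ is
\[
\rk_j(F)=\min\{|Z|:Z\subseteq V(G),\ F\subseteq\cl_j(Z)\}.
\]
A set $Z$ attaining the minimum is a \emph{witness} for $F$. Rank is monotone and subadditive, and singletons have rank at most $1$. In particular, $F$ has a subset of every integer rank between $0$ and $\rk_j(F)$.

Let $\mathcal F_j=\{F\subseteq X:\rk_j(F)\le\Lambda\}$, so that $\mathcal F_j\subseteq\cL_j$. These families are nonempty, increase with $j$, and have at most $2^k$ members. Thus $\mathcal F_j=\mathcal F_{j-1}$ for some $2\le j\le2^k+1$. Fix this $j$ and drop it from the notation $\Phi,\cl,\rk$. We have
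\begin{equation}\label{eq:stable}
C\subseteq X\ \text{ and }\ \rk(C)\le\Lambda\quad\Longrightarrow\quad C\in\cL_{j-1}.
\end{equation}
It therefore suffices to prove that $\rk(X)\le\Lambda$. We will use the following way of producing blocks.

\begin{lemma}\label{lem:free}
Let $S\subseteq\Phi^r(Z\cup\cl(Z))$ with $|S|\le s$, and let $x\in X\setminus\cl(Z)$. Then some block copies $x$ over $S$.
\end{lemma}
\begin{proof}
The set $S\cup\Psi(\cL_0,S)$ lies in $\Phi^{r+1}(Z\cup\cl(Z))$, which meets $X$ only in $\cl(Z)$. So it does not contain $x$, and the first part of Lemma~\ref{lem:candidates} applies.
\end{proof}

\section{The Optimal Solution Has Constant Rank}\label{sec:rank}

The following theorem completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:rank}
$\rk(X)\le\Lambda$.
\end{theorem}

Assume throughout this section that $\rk(X)>\Lambda$. We first choose a set $A\subseteq X$ in which to work. We then use the absence of spiders to show that staying inside $A$ costs only constant rank. Finally, we construct an induced $P_m(t)$.

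\subsection{The set \texorpdfstring{$A$}{A} and its layers}

If no block has a trace of rank at least $\lambda$, set $A=X$ and $B=S_0=\emptyset$, and skip the rest of this subsection.

Otherwise, among the blocks whose trace has rank at least $\lambda$, choose a block $Y^*$ with inclusion-minimal trace. Put $A=\tr(Y^*)$ and $B=X\setminus A$. We split $A$ into layers. For $i=1,2,\dots$, write $A_{\ge i}=A\setminus(A_1\cup\dots\cup A_{i-1})$. Call a block $M$ \emph{$i$-eligible} if:
\begin{itemize}
\item $M$ is anticomplete to $Y^*$ and forms a pure pair with each of $M_1,\dots,M_{i-1}$;
\item $\tr(M)$ is disjoint from $F_1\cup\dots\cup F_{i-1}$; and
\item $\rk(\tr(M)\cap A_{\ge i})\ge L$.
\end{itemize}
If no block is $i$-eligible, stop. Otherwise, choose an $i$-eligible block $M_i$ for which $A_i=\tr(M_i)\cap A_{\ge i}$ is inclusion-minimal, and choose $F_i\subseteq A_i$ of rank exactly $L$.

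\begin{lemma}\label{lem:layers}
The construction selects fewer than $m$ blocks.
\end{lemma}
\begin{proof}
Suppose that $M_1,\dots,M_m$ exist. The set $F_i$ is contained in $\tr(M_i)$. It is disjoint from $\tr(M_h)$ for $h>i$ by eligibility, and for $h<i$ because $F_i\subseteq A_{\ge h}\setminus A_h$.

Choose $F_i'\subseteq F_i$ of rank exactly $2^{i-1}\rho$. We construct blocks $Y_m,\dots,Y_1$ in this order. To construct $Y_i$, let $Q$ be the union of $Y^*,M_1,\dots,M_m$ and $Y_{i+1},\dots,Y_m$. Let $Z$ consist of $Q$ and witnesses for $F_1',\dots,F_{i-1}'$. Then
\[
|Z|\le 2mt+(2^{i-1}-1)\rho<2^{i-1}\rho,
\]
so some $a_i\in F_i'$ lies outside $\cl(Z)$. By Lemma~\ref{lem:free}, some block $Y_i$ copies $a_i$ over $Q\cup F_1'\cup\dots\cup F_{i-1}'$.

By Fact~\ref{fact:copy}, $Y_i$ is complete to $Y^*$ and $M_i$, and anticomplete to every other $M_h$. For $h>i$, the trace of $Y_h$ avoids $F_i'$, so $Y_i$ is anticomplete to $Y_h$. Thus $Y^*,Y_1,\dots,Y_m,M_1,\dots,M_m$ induce $H(t)$ for an $m$-spider $H$, a contradiction.
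\end{proof}

Let $p<m$ be the number of selected blocks, and let $A_{p+1}=A_{\ge p+1}$ be the last layer. Pick any $a_0\in A$ and set
\[
S_0=Y^*\cup\{a_0\}\cup\bigcup_{i\le p}(M_i\cup F_i).
\]

\subsection{The cost of staying inside \texorpdfstring{$A$}{A}}

In both cases above, $\rk(A)\ge\lambda$. A \emph{run} maintains a vertex set $S$, called the \emph{state}. It starts with $S=S_0$ and makes at most $r$ steps of two kinds.

A \emph{reveal} adds a set $F\subseteq X$ to $S$, at a \emph{price} of $\rk(F)$.

A \emph{query} has no price. It chooses a nonempty $C\subseteq A\setminus S$ with $\rk(C)\le\Lambda$. By~\eqref{eq:stable}, the second part of Lemma~\ref{lem:candidates} applies to $\cL_{j-1},S,C,B$. We take one of its outcomes and update the state as follows.
\begin{enumerate}
\item[(a)] Add the resulting vertex of $X\setminus S$.
\item[(b)] Call the resulting block $U$ an \emph{outer block}. Its \emph{level} is the largest $i$ such that $\tr(U)$ meets $A_i$. Its \emph{contact set} is $T=\tr(U)\cap A_i$. Add $U\cup T$.
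\item[(c)] Call the resulting block an \emph{inner block}, and add it.
\end{enumerate}
Outcome (b) cannot occur when $B=\emptyset$. Outcomes (a) and (b) both add a new vertex of $X$ to the state. Every state has at most $k+(m+r)t$ vertices, so it has size at most $s$ even after $2m^2$ further blocks are added. By Fact~\ref{fact:copy}, any two blocks produced by a run form a pure pair.

\begin{lemma}\label{lem:small}
The trace of an inner block is contained in $A$ and has rank less than $\lambda$. An outer block is anticomplete to $Y^*$, and its contact set has rank less than $L$.
\end{lemma}
\begin{proof}
If $Y^*$ was not defined, all traces have rank less than $\lambda$ and there are no outer blocks. Otherwise, the trace of an inner block avoids $B$ and $a_0$. It is thus a proper subset of $A$, and the first claim follows from the minimality of $A$.

An outer block $U$ copies a vertex of $B$ over a superset of $S_0$. So it satisfies the first two conditions of $i$-eligibility for every $i\le p+1$. If $i$ is its level, then $T=\tr(U)\cap A_{\ge i}$. Hence $\rk(T)\ge L$ would make $U$ an $i$-eligible block. For $i=p+1$, there is no such block. For $i\le p$, this would contradict the minimality of $A_i$, since $T\subseteq A_i\setminus F_i$.
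\end{proof}

The next lemma is the heart of the proof. Its bound does not depend on the number of outer blocks.

\begin{lemma}\label{lem:cost}
If a run has total price $\pi$ and final state $S$, then $\rk(S\cap X)<\pi+\lambda$.
\end{lemma}
\begin{proof}
Let $Z_0$ consist of witnesses for all revealed sets and, if $Y^*$ is defined, of $Y^*,a_0,M_1,\dots,M_p$ and witnesses for $F_1,\dots,F_p$. Then $|Z_0|\le\pi+m(t+L)$. The set $Z_0\cup\cl(Z_0)$ contains $S_0$ and all revealed sets.

Let $U_1,\dots,U_N$ be the outer blocks in order of appearance, with contact sets $T_1,\dots,T_N$. Write $T_{<i}=T_1\cup\dots\cup T_{i-1}$. Let $Q_i$ consist of $U_i$ and the state just before $U_i$ appeared, and let $Q_{N+1}=S$. Apart from a contact set, a query at a state $S'$ adds only vertices of $\Phi(S')$. So induction along the run gives
\begin{equation}\label{eq:replay}
Z\supseteq Z_0\ \text{ and }\ T_{<i}\subseteq\cl(Z)\quad\Longrightarrow\quad Q_i\subseteq\Phi^r(Z\cup\cl(Z)).
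\end{equation}

\paragraph*{Scanning backwards.}
Set $i_0=N+1$. In round $h=1,\dots,m^2$, let $i_h$ be the largest index $i<i_{h-1}$ such that
\[
T_i\not\subseteq\cl(Z_{h-1}\cup T_{<i}).
\]
If there is no such index, stop. Otherwise, choose $a_h\in T_{i_h}$ outside this closure. Choose a block $Y_h$ that copies $a_h$ over
\[
Q_{i_h}\cup\bigcup_{g<h}(Y_g\cup U_{i_g}),
\]
and set $Z_h=Z_{h-1}\cup Y_h\cup U_{i_h}$. The block $Y_h$ exists by~\eqref{eq:replay} and Lemma~\ref{lem:free}, both applied with $Z=Z_{h-1}\cup T_{<i_h}$.

\paragraph*{The scan stops early.}
Suppose that all $m^2$ rounds are completed. There are at most $m$ levels, so there is a set $I$ of $m$ rounds whose outer blocks have the same level. Each $Y_h$ is complete to $Y^*$ and to $U_{i_h}$, because $a_h$ lies in both traces. Now let $g<h$ be in $I$, so that $i_h<i_g$.
\begin{itemize}
\item The vertex $a_h$ entered the state before $U_{i_g}$ appeared. Hence it lies in neither $\tr(U_{i_g})$ nor $\tr(Y_g)$. So $Y_h$ is anticomplete to both $U_{i_g}$ and $Y_g$.
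\item The vertex $a_g$ is not in $T_{i_h}$, since $T_{i_h}\subseteq T_{<i_g}$. As the two levels agree, this means that $a_g\notin\tr(U_{i_h})$. Since $U_{i_h}\subseteq Q_{i_g}$, the block $Y_g$ is anticomplete to $U_{i_h}$.
\end{itemize}
The outer blocks are pairwise pure and anticomplete to $Y^*$. Thus $Y^*$ and the blocks $Y_h,U_{i_h}$ for $h\in I$ induce $H(t)$ for an $m$-spider $H$. This is a contradiction.

\paragraph*{Recovering the state.}
Let $h<m^2$ be the number of completed rounds. Let $Z$ consist of $Z_h$ and witnesses for $T_{i_1},\dots,T_{i_h}$. We show by induction on $i$ that $T_i\subseteq\cl(Z)$. For the selected indices, this holds by the choice of $Z$. Every other index $i$ was passed over by the scan, so for some $g\le h$,
\[
T_i\subseteq\cl(Z_g\cup T_{<i})\subseteq\cl(Z\cup\cl(Z))=\cl(Z).
\]
Now~\eqref{eq:replay} with $i=N+1$ gives $S\cap X\subseteq\cl(Z)$. By Lemma~\ref{lem:small} and $L\ge2t$,
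\[
|Z|\le\pi+m(t+L)+m^2(2t+L)<\pi+4m^2L=\pi+\lambda.\qedhere
\]
\end{proof}

\subsection{Building the path}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
We describe a single run with $m$ phases. Phase $h$ receives a set $E_{h-1}\subseteq A$, where $E_0=A$, and produces a set $E_h\subseteq A$ of rank at least $\Lambda$.

\paragraph*{One phase.}
A phase consists of \emph{attempts}. An attempt chooses a \emph{root} $x\in E_{h-1}\setminus S$ and sets $D=\{x\}$. While $\rk(D)\le\Lambda$ and $D\not\subseteq S$, it queries $C=D\setminus S$. Whenever the outcome is an inner block $Y$, it adds $\tr(Y)$ to $D$. This strictly enlarges $D$, because $\tr(Y)$ avoids $S$ and is not contained in $C$.

The attempt succeeds if it ends with $\rk(D)>\Lambda$. In that case we put $x_h=x$ and $E_h=D\setminus\{x\}$, and the phase ends. Otherwise the root has entered $S$, and we start a new attempt from the current state.

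\paragraph*{Routes.}
Each inner block of the successful attempt copies either $x_h$ or a vertex in the trace of an earlier inner block of that attempt. In the second case, it is complete to that earlier block. So for every $y\in E_h$ there is a sequence of these blocks in which consecutive blocks are complete, the first copies $x_h$, and the trace of the last contains $y$. A shortest such sequence is a \emph{route} to $y$. Since the blocks are pairwise pure, a route induces a blow-up of a path. It therefore has fewer than $m$ blocks.

When phase $h+1$ ends, fix a route $\cR_h$ to $x_{h+1}$ among the blocks of phase $h$. If another phase follows, first reveal the union of the traces of the blocks of $\cR_h$. By Lemma~\ref{lem:small}, the price is less than $m\lambda$. Finally, let $\cR_m$ be any route of phase $m$.

\paragraph*{The run is well defined.}
At most $k$ queries have outcome (a) or (b). At most $k$ attempts fail, so there are at most $k+m$ attempts, and each produces at most $k$ inner blocks. There are $m-2$ reveals. Thus the number of steps never exceeds $k+k(k+m)+m=r$.

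It remains to check that a root is always available. During the first phase the price is zero, so Lemma~\ref{lem:cost} gives $\rk(S\cap X)<\lambda\le\rk(E_0)$. During a later phase $h$, it gives
\[
\rk(S\cap X)<(m-2)m\lambda+\lambda\le\Lambda\le\rk(E_{h-1}).
\]
In both cases $E_{h-1}\not\subseteq S$.

\paragraph*{The contradiction.}
The first block of $\cR_{h+1}$ copies $x_{h+1}$, so it is complete to the last block of $\cR_h$. Every block produced in phase $h+2$ or later copies a vertex outside the current state. That vertex lies outside all traces of $\cR_h$, so the block is anticomplete to every block of $\cR_h$.

Consider the graph whose nodes are the blocks of $\cR_1,\dots,\cR_m$, with complete pairs as edges. It is connected, and each edge lies within one route or joins consecutive routes. A shortest path from $\cR_1$ to $\cR_m$ is therefore induced and has at least $m$ nodes. Since all pairs of blocks are pure, $G$ contains an induced $P_m(t)$, a contradiction.
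\end{proof}

By Theorem~\ref{thm:rank} and~\eqref{eq:stable}, the algorithm lists $X$ and hence returns it. This proves Theorem~\ref{thm:main}.

\section{Applications for Specific Patterns}

\begin{proof}[Proof of Theorem~\ref{thm:p5}]
Consider a spider with $m\ge3$. If $u_1u_2$ is a non-edge, then $u_1,y_1,v,y_2,u_2$ is an induced path. Otherwise $y_3,v,y_1,u_1,u_2$ is one. So $P_5(t)$-free graphs satisfy the hypothesis of Theorem~\ref{thm:main} with $m=5$.

Let $G_i$ be the subgraph induced by the first $i$ vertices. For $i=1,\dots,n$, compute $\alpha(G_i)$ using Theorem~\ref{thm:main} with unit weights. Answer YES as soon as it equals $k$, and NO if this never happens. Every call is valid, since $\alpha(G_i)\le\alpha(G_{i-1})+1\le k$.
\end{proof}

Next, we add cliques to the pattern, using an argument in the style of~\cite{Far,Ale,BBCTW}. We write $+$ for disjoint union. Call a nonempty pattern $H$ \emph{tractable} if, given an $H$-free graph $G$ and $k\ge\alpha(G)$, a maximum-weight independent set can be found in time $f(k)\cdot n^{O(1)}$.

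\begin{lemma}\label{lem:union}
If $H$ is tractable, then so is $H+K_t$.
\end{lemma}
\begin{proof}
Let $X$ be an optimal solution in an $(H+K_t)$-free graph $G$. Since $G-N[X]$ is empty, there is an inclusion-minimal $Z\subseteq X$ such that $G-N[Z]$ is $H$-free. If $z\in Z$, then $Z\setminus\{z\}$ is anticomplete to an induced copy $H_0$ of $H$. The graph $G-N[V(H_0)]$ is $K_t$-free, so it has fewer than $\binom{k+t}{t}$ vertices.

By trying all $z$ and $H_0$, and also $Z=\emptyset$, we obtain $f(k)\cdot n^{|V(H)|+1}$ candidates for $Z$. For every independent candidate with $G-N[Z]$ being $H$-free, we solve that graph and add $Z$. The heaviest result is optimal.
\end{proof}

In particular, $k$-Independent Set is FPT in $(P_5(t)+qK_t)$-free graphs for all fixed $q$ and $t$.

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Suppose that $H$ is a blow-up of a linear forest. Since $H$ has no induced $P_6$ or $2P_3$, at most one of the paths has three or more vertices, and it has at most five. So $H(t)$ is an induced subgraph of $P_5(qt)+qK_{qt}$ for $q=|V(H)|$, and the problem is FPT.

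Now suppose that $H$ is not a blow-up of a linear forest. By~\cite{BBCTW}, the problem is W[1]-hard when the pattern contains an induced cycle of length at least four, or an induced claw in which two leaves are replaced by $2$-cliques. We may therefore assume that $H$ is chordal and claw-free.

We reduce from the W[1]-hard Multicolored Clique problem. Let $V_1,\dots,V_k$ be the color classes, and let $E_{ij}$ be the set of edges between $V_i$ and $V_j$. Build a graph $G'$ whose \emph{parts} are the sets $V_i$ and $E_{ij}$, each made into a clique. Join every $e\in E_{ij}$ to all of $V_i\cup V_j$ except its two ends. The independent sets of size $k+\binom k2$ in $G'$ correspond exactly to the multicolored cliques.

It remains to show that $G'$ is $H(t)$-free. Let $\Gamma$ be the bipartite graph on the parts in which $E_{ij}$ is adjacent to $V_i$ and $V_j$. A clique of $G'$ meets at most two parts. So in an induced copy of $H(t)$, the clique replacing $h\in V(H)$ has two vertices in some part $\varphi(h)$. Adjacent vertices of $H$ are mapped to equal or adjacent parts. Nonadjacent vertices are mapped to distinct nonadjacent parts, because an element of $E_{ij}$ has only one non-neighbor in each of $V_i$ and $V_j$.

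Hence $H$ is a blow-up of $\Gamma[\varphi(V(H))]$. This graph is bipartite. It is also an induced subgraph of $H$, so it is chordal and claw-free. It is therefore a linear forest, a contradiction.
\end{proof}

\section{Conclusions}

We proved Conjecture~\ref{conj:path} for $\ell\le5$, and for every $\ell$ when blow-ups of spiders are also excluded. The conjecture remains open for $\ell\ge6$. The smallest linear forests whose blow-ups our results do not cover are $P_6$ and $2P_3$.

The algorithm of Section~\ref{sec:algorithm} uses the forbidden patterns only to set its constants, and spiders enter the analysis only in Lemmas~\ref{lem:layers} and~\ref{lem:cost}. It is therefore natural to ask whether the same algorithm, with larger constants, succeeds on all $P_\ell(t)$-free graphs. Our function $f$ also grows very quickly, and it would be interesting to know whether a single-exponential dependence on $k$ is possible.

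\end{document}
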